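\documentclass{article}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lemma}[thm]{Lemma}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dett}{\det\nolimits_2}
\newcommand{\xis}{\xi^{(s)}}

\begin{document}
\title{Singular spectral shift function \\ and the perturbation determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_0$ and $V$ be self-adjoint operators, with $V$ bounded, such that the resolvents of $H_0$ and $H_0+|V|$ differ by a trace class operator.
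Azamov and Daniels proved that the singular spectral shift function of the pair $H_0,$ $H_0+V$ exists and is integer-valued almost everywhere.
Their theorem covers Schr\"odinger operators with a bounded integrable perturbation in dimensions up to three.
We give a short self-contained proof, which uses no scattering theory, no limiting absorption principle and no double operator integrals.
As the spectral parameter descends to almost any real point, the regularised perturbation determinants form a normal family of entire functions of the coupling constant.
The singular spectral shift function is a signed count of those of their zeros which approach the interval $[0,1].$
\end{abstract}

\section{Introduction}
For self-adjoint operators $H_0$ and $H_1$ with a trace class difference $V=H_1-H_0,$ M.\,G.\,Krein \cite{Kr}, following I.\,M.\,Lifshitz \cite{Li}, constructed an integrable function $\xi,$ the spectral shift function (SSF), such that
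\[
 \Tr(\varphi(H_1)-\varphi(H_0)) = \int_\mbR \varphi'(\lambda)\xi(\lambda)\,d\lambda, \quad \varphi\in C_c^\infty(\mbR).
\]
M.\,Sh.\,Birman and M.\,Z.\,Solomyak \cite{BS} found that $\xi(\lambda)\,d\lambda$ is an average over the segment $H_r=H_0+rV$:
\begin{equation}\label{F: BS}
 \xi(\varphi) = \int_0^1 \Tr\left(E_{H_r}(\supp\varphi)V\varphi(H_r)\right)dr, \quad \varphi\in C_c(\mbR).
\end{equation}
Here $E_H$ is the spectral measure of $H.$
Keeping only its singular part $E_H^{(s)},$ one obtains the {\em singular spectral shift measure}
\begin{equation}\label{F: xis}
 \xis(\varphi) = \int_0^1 \Tr\left(E^{(s)}_{H_r}(\supp\varphi)V\varphi(H_r)\right)dr, \quad \varphi\in C_c(\mbR).
\end{equation}
N.\,Azamov \cite{Az11} discovered that for trace class $V$ this measure has an integer-valued density, the {\em singular SSF.}
Azamov and T.\,Daniels extended his result as follows.
Write $R_z(H)=(H-z)^{-1},$ and call two operators {\em resolvent comparable} if their resolvents at nonreal points differ by a trace class operator.

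\begin{thm}[{\cite[Theorem 1.1]{AD}}]\label{T: main}
Suppose that $H_0$ and $V$ are self-adjoint operators on a Hilbert space, that $V$ is bounded, and that $H_0+|V|$ is resolvent comparable with $H_0.$
Then \eqref{F: xis}, with $H_r=H_0+rV,$ defines an absolutely continuous measure, and its density satisfies $\xis(\lambda)\in\mbZ$ for a.e. $\lambda\in\mbR.$
\end{thm}

The standard example is $H_0=-\Delta+V_0$ on $L_2(\mbR^\nu),$ $\nu\leq 3,$ with real potentials $V_0\in L_\infty$ and $V\in L_1\cap L_\infty.$
The hypothesis holds there because $|V|^{1/2}R_i(-\Delta)$ has a square integrable kernel.

\medskip
There are two proofs of Theorem \ref{T: main} in \cite{AD}.
The longer one develops stationary scattering theory at a fixed energy and compares two versions of the Birman-Krein formula.
The shorter one, which goes back to \cite{Az11b,Az16}, integrates in the complex plane of the coupling constant $r.$
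It borrows from the longer one the fact that a certain function of $r$ has no real poles.
Both depend on the Limiting Absorption Principle.
Both also need the absolute continuity of \eqref{F: BS}, which is derived in \cite{AD} from Krein's theorem by means of double operator integrals and the invariance principle.

The proof below needs none of these tools.
In Sections \ref{S: SSF} and \ref{S: sSSF} we write $\xis(\lambda)$ as the error made by interchanging a limit and an integral:
\[
 \xis(\lambda) = \lim_{y\to0^+}\int_0^1 p(r,\lambda+iy)\,dr - \int_0^1\lim_{y\to0^+}p(r,\lambda+iy)\,dr.
\]
In Section \ref{S: det} we observe that $\pi p(r,z)$ is the $r$-derivative of the argument of an entire function $D_z(r),$ a perturbation determinant.
For a.e. $\lambda$ the functions $D_{\lambda+iy}$ stay locally bounded as $y\to0^+.$
Along a subsequence, therefore, $p$ is the sum of a uniformly convergent term and finitely many signed Poisson kernels, each of which contributes $\pm1$ to the error.

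Several ingredients are taken from earlier work.
Proposition \ref{P: ac} combines Krein's approximation by finite rank perturbations \cite{Kr} with the path independence of \eqref{F: BS}, for which see \cite{AS}.
The formula above is in substance that of \cite[Section 3]{AD}.
The idea that $\xis$ counts complex values of $r$ tending to $[0,1]$ is Azamov's resonance index \cite{Az11b,Az16}; see also \cite{AD20}.
A representation of the SSF by Poisson kernels in $r$ is due to Azamov and Daniels \cite{ADrem}, \cite[Section 1]{AD21}.
Lemma \ref{L: bound} adapts a determinant inequality from the classical proof of the Limiting Absorption Principle (\cite{dB,BE}, see \cite[\S6.1]{Ya}).
What is new here, to our knowledge, is the passage to a normal family of scalar functions of $r.$
It removes the need for boundary values of operators, and no real poles arise.

\section{Spectral shift function (SSF)}\label{S: SSF}
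Throughout, $z=\lambda+iy$ with $y>0.$
The trace and Hilbert-Schmidt classes are $\clL_1$ and $\clL_2,$ with norms $\|\cdot\|_1$ and $\|\cdot\|_2.$
Let $\clM$ be the space of real Radon measures $\mu$ on $\mbR$ for which $\|\mu\|:=\int(1+x^2)^{-1}d|\mu|(x)$ is finite.
The Poisson integral of $\mu\in\clM$ is denoted by
\[
 \mu(z) = \frac1\pi\int_\mbR\frac{y}{|x-z|^2}\,d\mu(x).
\]
We use the following classical facts \cite[Chapter I]{Ga}.
The function $\mu(z)$ determines $\mu,$ and if it is bounded then $\mu$ is absolutely continuous.
By Fatou's theorem, $\mu(\lambda+iy)$ converges for a.e. $\lambda,$ as $y\to0^+,$ to the density of the absolutely continuous part of $\mu.$
Every nonnegative harmonic function on the upper half-plane $\mbC_+$ has the form $cy+\mu(z),$ and so has finite vertical limits a.e.

Assume the hypothesis of Theorem \ref{T: main} and put $F=|V|^{1/2},$ $J=\sgn V.$
The operator
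\[
 (FR_i(H_0))^*FR_i(H_0) = \big(R_{-i}(H_0)-R_{-i}(H_0+|V|)\big)\cdot(H_0+|V|+i)R_i(H_0)
\]
is the product of a trace class operator and a bounded one. Hence
\begin{equation}\label{F: HS}
 V=F^*JF, \qquad \|J\|\leq1, \qquad FR_i(H_0)\in\clL_2.
\end{equation}
Nothing else about the bounded operators $F$ and $J=J^*$ will be used.

Let $\clA$ be the affine space of operators $H_0+F^*KF$ with $K$ bounded and self-adjoint.
For $H\in\clA$ and nonreal $w,$
\begin{equation}\label{F: FR}
 FR_w(H) = FR_i(H_0)\big[1+(w-i-(H-H_0))R_w(H)\big].
\end{equation}
Thus $FR_w(H)$ belongs to $\clL_2,$ where it is continuous in $(H,w)$ and holomorphic in $w.$
In particular, any two operators from $\clA$ are resolvent comparable.
Put $T_z(H)=FR_z(H)F^*\in\clL_2.$
By the first resolvent identity, $T_z(H)-T_i(H)$ is a holomorphic $\clL_1$-valued function of $z,$ and
\[
 0\leq\Im T_z(H) = yFR_z(H)R_{\bar z}(H)F^*\in\clL_1.
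\]
If $H'=H+F^*KF\in\clA,$ the second resolvent identity gives
\begin{equation}\label{F: res}
 T_z(H')-T_z(H) = -T_z(H')KT_z(H) = -T_z(H)KT_z(H')\in\clL_1,
\end{equation}
and consequently
\begin{equation}\label{F: inv}
 (1+KT_z(H))^{-1} = 1-KT_z(H'), \qquad T_z(H') = T_z(H)(1+KT_z(H))^{-1}.
\end{equation}

For $H\in\clA$ and $W=F^*KF,$ the self-adjoint operator $C=R_{-i}(H)WR_i(H)$ is trace class.
By cyclicity of the trace,
\[
 \Phi_H(W)(\varphi) := \Tr\big(E_H(\supp\varphi)W\varphi(H)\big) = \int_\mbR\varphi(x)(1+x^2)\,d\Tr(E_H(x)C)
\]
for $\varphi\in C_c(\mbR).$
Expanding $C$ in its eigenvectors shows that $\Phi_H(W)\in\clM,$ that $\|\Phi_H(W)\|\leq\|C\|_1,$ and that replacing $E_H$ by $E_H^{(s)}$ gives the singular part of $\Phi_H(W).$
With \eqref{F: FR} we obtain
\begin{equation}\label{F: norm}
 \|\Phi_H(W)\| \leq (1+\|H-H_0\|)^2\,\|FR_i(H_0)\|_2\,\|KFR_i(H_0)\|_2.
\end{equation}
The Poisson integral of this measure is
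\begin{equation}\label{F: Poisson}
 \Phi_H(W)(z) = \frac y\pi\Tr\big(R_{\bar z}(H)WR_z(H)\big) = \frac1\pi\Tr\big(K\Im T_z(H)\big).
\end{equation}
For $\varphi\in C_c(\mbR)$ the number $\Phi_H(W)(\varphi)$ is continuous in $H,$ so we may define
\[
 \xi(H+W,H) = \int_0^1\Phi_{H+rW}(W)\,dr\in\clM.
\]
The Poisson integral $\xi(z;H+W,H)$ of this measure is obtained by integrating \eqref{F: Poisson} along the segment.
The measure \eqref{F: BS} is $\xi=\xi(H_1,H_0).$

\begin{prop}\label{P: ac}
The measure $\xi$ is absolutely continuous.
\end{prop}
\begin{proof}
Fix $z.$ By \eqref{F: res}, the derivative of $H\mapsto\Tr(K\Im T_z(H))$ in the direction $F^*LF$ is $-\Im\Tr(KT_z(H)LT_z(H)).$
This is symmetric in $K$ and $L,$ so \eqref{F: Poisson} is a closed 1-form on $\clA.$
Green's theorem for a triangle gives
\begin{equation}\label{F: add}
 \xi(H'',H) = \xi(H'',H')+\xi(H',H), \qquad H,H',H''\in\clA,
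\end{equation}
first for the Poisson integrals and hence for the measures.

If $K$ has rank one and $m=\Tr(KT_z(H)),$ then by \eqref{F: inv}
\[
 \xi(z;H+F^*KF,H) = \frac1\pi\Im\int_0^1\frac{m\,dr}{1+rm} = \frac1\pi\arg(1+m)\in(-1,1).
\]
So $\xi(H+F^*KF,H)$ is absolutely continuous.
By \eqref{F: add}, the same is true whenever $K$ has finite rank.

Now let $P$ be an orthogonal projection of finite rank and put $H^P=H_0+F^*PJPF.$
By \eqref{F: add} and \eqref{F: norm},
\[
 \|\xi-\xi(H^P,H_0)\| = \|\xi(H_1,H^P)\| \leq \mathrm{const}\cdot\|(J-PJP)FR_i(H_0)\|_2,
\]
with a constant independent of $P.$
The right hand side tends to zero as $P$ increases to the identity.
Thus $\xi$ is a limit in $\clM$ of absolutely continuous measures.
\end{proof}

\section{Singular SSF}\label{S: sSSF}
Denote the Poisson integral of $\Phi_{H_r}(V)$ by
\[
 p(r,z) = \frac1\pi\Tr\big(J\Im T_z(H_r)\big).
\]
It is a continuous function on $[0,1]\times\mbC_+.$

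\begin{prop}\label{P: sSSF}
Formula \eqref{F: xis} defines an absolutely continuous measure, whose density is given for a.e. $\lambda$ by
\begin{equation}\label{F: defect}
 \xis(\lambda) = \lim_{y\to0^+}\int_0^1 p(r,\lambda+iy)\,dr - \int_0^1\lim_{y\to0^+}p(r,\lambda+iy)\,dr.
\end{equation}
Here the first limit exists, and the second exists for a.e. $r$ and is integrable.
\end{prop}
\begin{proof}
Since $p$ is continuous, the set of pairs $(r,\lambda)$ for which the finite limit $a(r,\lambda)=\lim_{y\to0^+}p(r,\lambda+iy)$ exists is Borel, and $a$ is a Borel function on it.
By Fatou's theorem, for each $r$ the function $a(r,\cdot)$ is defined a.e. and is the density of the absolutely continuous part of $\Phi_{H_r}(V).$
The integrand in \eqref{F: xis} therefore equals
\[
 \Phi_{H_r}(V)(\varphi) - \int_\mbR\varphi(\lambda)a(r,\lambda)\,d\lambda.
\]
By \eqref{F: norm}, $a(r,\lambda)(1+\lambda^2)^{-1}$ is integrable over $[0,1]\times\mbR.$
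Fubini's theorem now shows that \eqref{F: xis} is well defined and that
\[
 \xis = \xi - \Big(\int_0^1a(r,\lambda)\,dr\Big)d\lambda.
\]
By Proposition \ref{P: ac} and Fatou's theorem, $\xi$ has a density, equal a.e. to the limit of its Poisson integral $\int_0^1p(r,\lambda+iy)\,dr.$
\end{proof}

\section{Singular SSF and the perturbation determinant}\label{S: det}
It remains to show that \eqref{F: defect} is an integer.
We use the regularised determinant $\dett(1+A)=\det\big((1+A)e^{-A}\big),$ $A\in\clL_2$ (see \cite[\S IV.2]{GK} or \cite[Chapter 9]{Si}).
It is holomorphic on $\clL_2,$ it vanishes exactly when $1+A$ is not invertible, and it is conjugated when $A$ is replaced by $A^*.$
For $A\in\clL_1$ it equals $\det(1+A)e^{-\Tr A}.$
Moreover,
\begin{gather}
 |\dett(1+A)| \leq \exp\big(\tfrac12\|A\|_2^2\big), \label{F: det bound}
 \\ \dett(1+A)\,\dett(1+B) = \dett\big((1+A)(1+B)\big)\,e^{\Tr AB}, \label{F: det product}
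 \\ \frac d{dr}\log\dett(1+A_r) = \Tr\Big(\dot A_r\big[(1+A_r)^{-1}-1\big]\Big), \label{F: det derivative}
\end{gather}
where in the last formula $A_r$ is holomorphic in $r$ and $1+A_r$ is invertible.

\begin{lemma}\label{L: bound}
Let $H\in\clA.$ For a.e. $\lambda,$ both $\|T_{\lambda+iy}(H)\|_2$ and $\Tr\Im T_{\lambda+iy}(H)$ remain bounded as $y\to0^+.$
\end{lemma}
\begin{proof}
Write $T_z=T_z(H).$ The function
\[
 d(z) = \dett(1-iT_z)\exp\big(-i\Tr(T_z-\Re T_i)\big)
\]
is holomorphic on $\mbC_+,$ and its second factor has modulus $e^{\Tr\Im T_z}.$
We have $(1+iT_z^*)(1-iT_z)=1+X,$ where $X=2\Im T_z+T_z^*T_z$ is nonnegative and trace class.
By \eqref{F: det product},
\[
 |d(z)|^2 = \dett(1+X)\,e^{\Tr X} = \det(1+X) \geq 1+\Tr X = 1+2\Tr\Im T_z+\|T_z\|_2^2.
\]
Thus $\log|d|$ is a nonnegative harmonic function, and so has finite vertical limits a.e.
The lemma follows from the same inequality.
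\end{proof}

\begin{lemma}\label{L: zeros}
Let the functions $f_n$ be holomorphic in a connected neighbourhood of $[0,1]$ and have no zeros on $[0,1].$
Suppose that they converge locally uniformly to a function $f$ with $f(0)f(1)\neq0.$
Then $p_n:=\pi^{-1}\Im(f_n'/f_n)$ converges on $[0,1]$ outside a finite set, and there are integers $k_n$ such that
\[
 \int_0^1p_n(r)\,dr - \int_0^1\lim_{j\to\infty}p_j(r)\,dr = k_n+o(1), \qquad n\to\infty.
\]
\end{lemma}
\begin{proof}
Let $\rho_1,\ldots,\rho_N\in(0,1)$ be the zeros of $f$ in $[0,1],$ listed with multiplicity.
Choose a thin closed rectangle $\Omega$ which contains $[0,1]$ in its interior and contains no other zeros of $f.$
By Hurwitz's theorem, for large $n$ the function $f_n$ has exactly $N$ zeros $\rho_{j,n}$ in $\Omega,$ and they can be numbered so that $\rho_{j,n}\to\rho_j.$
For large $n$ they are nonreal, since $f_n$ has no zeros on $[0,1].$

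The holomorphic functions $g_n=f_n/\prod_j(r-\rho_{j,n})$ converge to $g=f/\prod_j(r-\rho_j)$ uniformly on $\partial\Omega,$ and hence on $\Omega.$
As $g$ has no zeros in $\Omega,$ it follows that $g_n'/g_n\to g'/g$ uniformly on $[0,1].$
For $r\in[0,1],$
\[
 p_n(r) = \frac1\pi\Im\frac{g_n'(r)}{g_n(r)} + \sum_{j=1}^N\frac1\pi\,\frac{\Im\rho_{j,n}}{|r-\rho_{j,n}|^2}.
\]
The $j$th term of the sum is, up to sign, a Poisson kernel.
It tends to zero for $r\neq\rho_j,$ while its integral over $[0,1]$ is $\sgn\Im\rho_{j,n}+o(1).$
So we can take $k_n=\sum_j\sgn\Im\rho_{j,n}.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Write $T_z=T_z(H_0)$ and consider the entire function
\[
 D_z(r) = \dett(1+rJT_z)\exp\big(ir\Tr(J\Im T_z)\big), \qquad r\in\mbC.
\]
It satisfies $D_z(0)=1,$ and by \eqref{F: inv} it has no real zeros.
For real $r,$ \eqref{F: det derivative} and \eqref{F: inv} give
\[
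 \frac{D_z'(r)}{D_z(r)} = \Tr\big(J[T_z(H_r)-T_z]\big)+i\Tr(J\Im T_z).
\]
Taking imaginary parts, we get
\begin{equation}\label{F: phase}
 \frac1\pi\Im\frac{D_z'(r)}{D_z(r)} = \frac1\pi\Tr\big(J\Im T_z(H_r)\big) = p(r,z).
\end{equation}
By \eqref{F: det bound},
\begin{equation}\label{F: upper}
 |D_z(r)| \leq \exp\big(\tfrac12|r|^2\|T_z\|_2^2+|r|\Tr\Im T_z\big), \qquad r\in\mbC.
\end{equation}
Next, $(1+JT_z)(1-JT_z(H_1))=1$ by \eqref{F: inv}, so \eqref{F: det product} and \eqref{F: det bound} give
\begin{equation}\label{F: lower}
 |D_z(1)| = \left|\frac{e^{-\Tr(JT_zJT_z(H_1))}}{\dett(1-JT_z(H_1))}\right|
 \geq \exp\big(-\|T_z\|_2\|T_z(H_1)\|_2-\tfrac12\|T_z(H_1)\|_2^2\big).
\end{equation}

Fix a point $\lambda$ at which \eqref{F: defect} holds and at which the conclusion of Lemma \ref{L: bound} holds for both $H_0$ and $H_1.$
Almost every $\lambda$ is such a point.
By \eqref{F: upper} and Montel's theorem, there is a sequence $y_n\to0^+$ such that $f_n=D_{\lambda+iy_n}$ converges locally uniformly to an entire function $f.$
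We have $f(0)=1,$ and $f(1)\neq0$ by \eqref{F: lower}.
So Lemma \ref{L: zeros} applies, and $p_n(r)=p(r,\lambda+iy_n)$ by \eqref{F: phase}.
Comparing its conclusion with \eqref{F: defect}, we find that $\xis(\lambda)=\lim_n k_n.$
A limit of integers is an integer.
Together with Proposition \ref{P: sSSF}, this proves the theorem.
\end{proof}

The same argument gives two further results of \cite{AD}.

First, it identifies the integer.
The zeros of $D_z$ are the numbers $r$ for which $-1/r$ is an eigenvalue of $JT_z(H_0),$ or equivalently of $VR_z(H_0),$ counted with algebraic multiplicity.
These are the resonance points of $z$ in the sense of \cite{Az16}.
Among those which tend to $[0,1],$ the integer $k_n$ is the number in the upper half-plane minus the number in the lower one.
So $\xis(\lambda)$ agrees a.e. with the total resonance index, as in \cite[Section 4]{AD}.

Second, the segment can be replaced by a piecewise analytic path in $\clA.$
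It suffices to treat one piece $H_r=H_0+F^*J_rF,$ where $J_0=0$ and $J_r$ is holomorphic near $[0,1]$ and self-adjoint on $[0,1].$
In \eqref{F: BS} and \eqref{F: xis} the operator $V$ becomes $F^*\dot J_rF.$
The measure $\xi$ still equals $\xi(H_1,H_0),$ because the form \eqref{F: Poisson} is closed.
Sections \ref{S: sSSF} and \ref{S: det} then apply with
\[
 p(r,z)=\frac1\pi\Tr\big(\dot J_r\Im T_z(H_r)\big), \qquad D_z(r)=\dett(1+J_rT_z)\exp\big(i\Tr(J_r\Im T_z)\big).
\]
Only the constants in \eqref{F: upper} and \eqref{F: lower} change, and $r$ is restricted to a fixed neighbourhood of $[0,1].$

\end{document}
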